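# Complete families of pointed curves and the lifting problem in characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that over $\mathbb C$ a complete subvariety of $M_{g,n}$, $g\ge 3$, $n\ge 2$, passing through a very general point has dimension at most $g-2$. The Diaz–Looijenga bound is $g-1$. For $g=3$ the new bound is attained, and it is false in positive characteristic.

We solve the lifting problem of D. Choi in characteristic zero, in the negative. For every $g\ge 3$, a very general point of $M_{g,1}$ lies on a complete curve which is not the image of any complete subvariety of $M_{g,2}$.

In the opposite direction, through every point of $M_{g,n}$, $g\ge3$, we construct a complete curve which has non-constant image in $M_g$ and lifts to all $M_{g,m}$, $m\ge n$.

## 0. Introduction

This paper is about complete subvarieties of the moduli space $M_{g,n}$ of smooth curves of genus $g$ with $n$ distinct marked points. Subvarieties are irreducible, and the ground field is $\mathbb C$ unless we say otherwise.

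S. Diaz [Di] proved that a complete subvariety of $M_g$ has dimension at most $g-2$, and E. Looijenga [L] extended this to all characteristics. The fibres of $M_{g,n}\to M_{g,1}$ contain no complete curves, so the corresponding bound for $n\ge1$ is $g-1$. For $g\ge3$ every point of $M_g$ lies on a complete curve (see [HM]). Hence every point of $M_{g,1}$ lies on a complete surface.

For $n\ge 2$ one has to keep the marked points apart. We say that a complete subvariety of $M_{g,n}$ *lifts* to $M_{g,m}$, $m\ge n$, if it is the image of a complete subvariety of $M_{g,m}$. The *lifting problem* of D. Choi [Ch] asks whether complete subvarieties always lift. Building on the work of C. Zaal [Z] and on the semiampleness theorem of S. Keel [K], he solved it affirmatively in positive characteristic. He deduced that, in positive characteristic, a general point of $M_{g,n}$, $g\ge 3$, $n\ge1$, lies on a complete surface.

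Keel's theorem fails over $\mathbb C$. Nevertheless X. Chen, F. Gounelas and J. C. Ottem [CGO] recently proved, in every characteristic, that each point of $M_{g,n}$, $g\ge2$, $n\ge1$, lies on a complete curve contained in a fibre of $M_{g,n}\to M_g$. Here we study what happens over $\mathbb C$ when the underlying curve varies too.

In Sect. 1 we consider a complete non-isotrivial family $X\to B$ of smooth curves, one of whose Jacobians has endomorphism ring $\mathbb Z$. We show that a line bundle on $X\times_BX$ of non-zero degree on the fibres of the first projection cannot be trivial on the second infinitesimal neighbourhood of the diagonal.

The closest earlier arguments are Keel's counterexample to semiampleness on the square of a curve [K] and the non-contractibility results of [CG], which concern a fixed curve. Our obstruction comes from the variation of the curve. It combines two known ideas. Trivializations near the diagonal are related to projective structures (see I. Biswas and A. K. Raina [BR]). A Kodaira fibration has no holomorphic projective structure along its fibres (S. Zhao; see B. Deroin and A. Guillot [DG]). We prove what we need of both.

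In Sect. 2 we obtain the two main results. First, *for $g\ge3$ and $n\ge2$, a complete subvariety through a very general point of $M_{g,n}$ has dimension at most $g-2$.* In particular, no complete surface passes through a very general point of $M_{3,n}$, $n\ge2$. Second, *for every $g\ge3$ there are complete curves in $M_{g,1}$ which do not lift to $M_{g,2}$.* A similar difference between characteristics is known for moduli of abelian varieties [KS], [GMST].

In Sect. 3 we show that special curves do lift. *Every point of $M_{g,n}$, $g\ge3$, lies on a complete curve which has non-constant image in $M_g$ and lifts to all $M_{g,m}$, $m\ge n$.* The use of an étale double cover and a torsion class is adapted from [CGO].

We do not improve Diaz's bound for $M_g$ itself, and we do not know whether our bound is attained for $g\ge4$.

## 1. Line bundles near the diagonal of a Kodaira fibration

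### 1.1. Kodaira fibrations and neighbourhoods of the diagonal

A *Kodaira fibration* is a smooth projective family $f:X\to B$ of connected curves of genus $g\ge2$ over a smooth projective connected curve, such that $B\to M_g$ is not constant. We put $\omega=\omega_{X/B}$. By [Ar],

$$\omega\ \text{ is nef},\qquad (\omega\cdot\omega)>0.\tag{1.1.1}$$

Using level structures, one sees that every complete curve in $M_g$ is the image of the base of a Kodaira fibration.

**Definition 1.1.1.** A curve $C$ is *End-generic* if $\operatorname{End}J(C)=\mathbb Z$. A Kodaira fibration, or a subvariety of $M_{g,n}$, is *End-generic* if at least one of its curves is.

A very general curve of genus $g$ is End-generic [Ko].

Let $Y=X\times_BX$, with projections $p_1,p_2$ and diagonal $\Delta\cong X$. For a line bundle $\mathcal M$ on $Y$, we write $d(\mathcal M)$ for its degree on the fibres of $p_1$.

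Let $\mathcal J$ be the ideal of $\Delta$, and let $\Delta_3$ be the subscheme defined by $\mathcal J^3$. We regard $I=\mathcal J/\mathcal J^3$ as an $\mathcal O_X$-module by means of $p_1$. Then $\mathcal O_{\Delta_3}=\mathcal O_X\oplus I$, and there is an exact sequence

$$0\to\omega^{2}\to I\to\omega\to0.\tag{1.1.2}$$

The map $1+a\mapsto a-a^2/2$ identifies the multiplicative sheaf $1+I$ with the additive sheaf $I$. Therefore

$$\operatorname{Pic}\Delta_3=\operatorname{Pic}X\oplus H^1(X,I).\tag{1.1.3}$$

We denote by $\varepsilon(\mathcal M)\in H^1(X,I)$ the second component of $\mathcal M|_{\Delta_3}$. It vanishes exactly when $\mathcal M|_{\Delta_3}$ is pulled back from $X$ by $p_1$.

### 1.2. The Schwarzian class

We work in the analytic topology. Let $t$ be a local coordinate on $B$. A *fibre coordinate* is a function $z$ such that $(t,z)$ are local coordinates on $X$. For two fibre coordinates put

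$$S(w;z)=\frac{w'''}{w'}-\frac32\left(\frac{w''}{w'}\right)^2,$$

with derivatives taken in $z$ at fixed $t$. In $\omega^2$ one has the chain rule

$$S(u;z)\,dz^2=S(u;w)\,dw^2+S(w;z)\,dz^2.\tag{1.2.1}$$

Cover $X$ by open sets with fibre coordinates $z_i$. By (1.2.1), the sections $s_{ij}=S(z_i;z_j)\,dz_j^2$ form a cocycle. Let $s(f)\in H^1(X,\omega^2)$ be its class.

**Lemma 1.2.1** (compare [DG]). *For a Kodaira fibration, $s(f)\ne0$.*

*Proof.* Suppose that, after refining the cover, $s_{ij}=q_j-q_i$ with local holomorphic sections $q_i$ of $\omega^2$. After a further refinement, the equation $S(w_i;z_i)\,dz_i^2=q_i$ has a solution $w_i$ which is a fibre coordinate. Indeed, one takes the ratio of two solutions of a linear equation of second order, and these depend holomorphically on $t$.

By (1.2.1), $S(w_i;w_j)=0$. So $w_i$ is locally a fractional linear function of $w_j$, with coefficients holomorphic in $t$. It follows that the triples of vertical vector fields

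$$\partial/\partial w_i,\qquad w_i\,\partial/\partial w_i,\qquad w_i^2\,\partial/\partial w_i$$

for different $i$ are related by invertible matrices $G_{ij}$ which locally depend on $t$ only.

Let $V$ be the bundle of $2$-jets along the fibres of sections of $\omega^{-1}$. The jets of each triple form a frame of $V$, with transition matrices $G_{ij}$. The Atiyah class of $V$ is represented by $G_{ij}^{-1}dG_{ij}$, and all entries of these matrices are multiples of $dt$. By [At], $\operatorname{ch}_2(V)\in H^2(X,\Omega_X^2)$ is a constant multiple of the trace of the square of this class. Since $dt\wedge dt=0$, we get $\operatorname{ch}_2(V)=0$.

But $V$ has a filtration with quotients $\omega^{-1}$, $\mathcal O_X$, $\omega$. Hence $\operatorname{ch}_2(V)=(\omega\cdot\omega)$, which contradicts (1.1.1). $\square$

### 1.3. The obstruction

**Theorem 1.3.1.** *Let $f:X\to B$ be an End-generic Kodaira fibration and $\mathcal M$ a line bundle on $Y$. If $\varepsilon(\mathcal M)=0$, then $d(\mathcal M)=0$.*

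*Proof.* Twisting by a pull-back under $p_1$, we may assume that $\mathcal M|_{\Delta_3}$ is trivial. After a finite base change, we may assume that $f$ has a section $\sigma$. Neither operation changes $d(\mathcal M)$.

**Step 1.** We show that

$$\mathcal M\cong\mathcal O(m\Delta)\otimes p_1^*L_1\otimes p_2^*L_2\tag{1.3.1}$$

for some $m\in\mathbb Z$ and $L_1,L_2\in\operatorname{Pic}X$.

For a curve $C$, the quotient of $\operatorname{Pic}(C\times C)$ by the pull-backs from the two factors is $\operatorname{End}J(C)$; see [BL, Ch. 11]. The class of a line bundle in this quotient is determined by the Künneth component of its Chern class in $H^1\otimes H^1$. For End-generic $C$ the quotient is generated by the diagonal.

So we can choose $m$ such that this Künneth component of $\mathcal M'=\mathcal M(-m\Delta)$ vanishes on one fibre of $Y\to B$. It is a flat section over $B$, so it vanishes on all fibres. Thus on each fibre $\mathcal M'$ is a tensor product of pull-backs from the factors.

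Put $L_1=(\mathrm{id},\sigma f)^*\mathcal M'$ and $L_2=(\sigma f,\mathrm{id})^*\mathcal M'$. Then $\mathcal M'\otimes p_1^*L_1^{-1}\otimes p_2^*L_2^{-1}$ is trivial on every fibre, and therefore comes from $B$. Absorbing it into $L_1$ gives (1.3.1).

**Step 2.** We show that $m=0$. A fibre coordinate gives coordinates $(t,x,y)$ on $Y$ near a point of $\Delta$, in which $\Delta$ is $x=y$. For a unit $h$ put

$$\Phi_1(h)=(\partial_y\log h)\big|_{y=x}\,dx,\qquad \Phi_2(h)=(\partial_x\partial_y\log h)\big|_{y=x}\,dx^2.$$

These expressions do not depend on the fibre coordinate, and they depend only on $h$ modulo $\mathcal J^3$. So they induce homomorphisms

$$\Phi_k:\operatorname{Pic}\Delta_3\to H^1(X,\omega^k),\qquad k=1,2.$$

The map $\Phi_2$ kills the pull-backs under both projections.

The bundle $\mathcal O(\Delta)$ has transition functions $(z_i(x)-z_i(y))/(z_j(x)-z_j(y))$. For a change of fibre coordinate $w=w(t,x)$, Taylor's formula gives

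$$\partial_x\partial_y\log\frac{w(x)-w(y)}{x-y}\bigg|_{y=x}=\left(\frac{w'(x)w'(y)}{(w(x)-w(y))^2}-\frac1{(x-y)^2}\right)\bigg|_{y=x}=\frac16\,S(w;x).$$

Hence $0=\Phi_2(\mathcal M)=\frac m6\,s(f)$. By Lemma 1.2.1, $m=0$.

**Step 3.** The map $\Phi_1$ kills $p_1^*L_1$, so $\Phi_1(p_2^*L_2)=0$. The restriction of this class to a fibre $C$ of $f$ is the Atiyah class of $L_2|_C$ in $H^1(C,\omega_C)$. Therefore $\deg L_2|_C=0$, and $d(\mathcal M)=m+\deg L_2|_C=0$. $\square$

**Remark 1.3.2.** In characteristic $p$ the kernel of $\operatorname{Pic}\Delta_3\to\operatorname{Pic}X$ is killed by a power of $p$, so no obstruction of this kind exists.

## 2. Complete subvarieties through a very general point. The lifting problem

### 2.1. The bound for the dimension

For a Kodaira fibration, let $F_n$ be the complement of all diagonals in the $n$-th fibre power of $X$ over $B$. Since $B\to M_g$ is finite, the classifying map

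$$F_n\to M_{g,n}\tag{2.1.1}$$

is finite. It maps the fibre over $b\in B$ onto the fibre of $M_{g,n}\to M_g$ over $[X_b]$.

**Theorem 2.1.1.** *Let $g\ge2$, $n\ge2$, and let $Z\subset M_{g,n}$ be an End-generic complete subvariety with $\dim Z\ge2$. Then $Z\to M_g$ is generically finite onto its image.*

*Proof.* Let $Z_0$ be the image. For a fixed curve $C$, the configurations of $n$ distinct points with given first point $x$ form an open subset of the affine variety $(C\setminus\{x\})^{n-1}$. So a complete family of configurations on $C$ has dimension at most $1$. Hence $Z_0$ is not a point.

Suppose that $\dim Z>\dim Z_0$. Then every fibre of $Z\to Z_0$ has positive dimension. Choose a curve in $Z_0$ through an End-generic point, and a Kodaira fibration $X\to B$ whose base covers this curve.

The preimage of $Z$ under (2.1.1) is complete, and all its fibres over $B$ have positive dimension. So it has an irreducible component $Z'$ of dimension at least $2$ which dominates $B$. One of the $n$ coordinates is non-constant on the general fibre of $Z'\to B$. Renumbering, we may assume that the first coordinate maps $Z'$ onto $X$.

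Let $D\subset Y$ be the image of $Z'$ under the first two coordinates. It is closed, disjoint from $\Delta$, and mapped onto $X$ by $p_1$. Thus $D$ is a prime divisor with $d(\mathcal O(D))>0$. The bundle $\mathcal O(D)$ is trivial near $\Delta$, so $\varepsilon(\mathcal O(D))=0$. This contradicts Theorem 1.3.1. $\square$

**Corollary 2.1.2.** *For $g\ge3$ and $n\ge2$, an End-generic complete subvariety of $M_{g,n}$ has dimension at most $g-2$. The largest dimension of a complete subvariety through a very general point of $M_{3,n}$ is $2$ for $n=1$, and it is $1$ for every $n\ge2$.*

*Proof.* The bound follows from Theorem 2.1.1 and Diaz's bound $g-2$ for $M_g$. Complete curves through every point of $M_{3,n}$ exist by [CGO], or by Theorem 3.1.1 below. For $n=1$, take the preimage of a complete curve in $M_3$; Diaz's bound excludes larger dimensions. $\square$

**Remark 2.1.3.** Theorem 2.1.1 needs a hypothesis on the Jacobian. If a Kodaira fibration has an involution over $B$ without fixed points, then its graph gives a complete surface in $M_{g,2}$ lying over a curve in $M_g$.

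### 2.2. Complete curves which do not lift

Theorem 2.1.1 already shows that the surface in $M_{g,1}$ given by an End-generic Kodaira fibration does not lift to $M_{g,2}$. We now prove that lifting fails even for curves.

For a smooth curve $T\subset X$, let $Y_T=p_1^{-1}(T)$. This is a family of curves over $T$, with the section $\Delta\cap Y_T$.

**Theorem 2.2.1.** *Let $X\to B$ be an End-generic Kodaira fibration, and let $H$ be a line bundle on $X$ such that $H\otimes\omega^{-2}$ is ample. Let $\{T_s\}_{s\in\mathbb P^1}$ be a pencil in $|H|$ without fixed components whose general member is smooth. Then, for all but countably many $s$, every curve in $Y_{T_s}$ meets $\Delta$.*

*Proof.* **Step 1.** Since $\omega$ is nef, $H\otimes\omega^{-1}$ and $H$ are ample too. In particular, smooth members $T\in|H|$ are connected. The Kodaira vanishing theorem and (1.1.2) give $H^1(X,I\otimes H^{-1})=0$. Hence the restriction map

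$$H^1(X,I)\to H^1(T,I|_T)\tag{2.2.1}$$

is injective.

The scheme $\Delta_3\cap Y_T$ has structure sheaf $\mathcal O_T\oplus I|_T$. Its Picard group splits as in (1.1.3), compatibly with restriction. Thus $\varepsilon(\mathcal M)=0$ as soon as the restriction of $\mathcal M$ to $\Delta_3\cap Y_T$ is pulled back from $T$.

**Step 2.** Suppose that for uncountably many $s$ there is an irreducible complete curve $E\subset Y_{T_s}$ disjoint from $\Delta$. By the theory of Chow varieties, such pairs $(s,E)$ are parametrized by countably many quasi-projective varieties. One of them dominates $\mathbb P^1$.

We therefore find a non-empty Zariski open set $U\subset\mathbb P^1$, a finite surjective morphism $\rho:R\to U$, and an algebraic family of irreducible complete curves

$$E_r\subset Y_{T_{\rho(r)}}\setminus\Delta,\qquad r\in R.$$

We may assume that $T_s$ is smooth for $s\in U$. Every fibre of $p_1$ meets $\Delta$, so $E_r$ maps onto $T_{\rho(r)}$.

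Let $X^\circ\subset X$ be the open set of points which are not base points of the pencil and lie on some $T_s$ with $s\in U$. A point of $X^\circ$ determines $s$, and $\rho$ is finite. Hence

$$p_1^{-1}(X^\circ)\cap\bigcup_{r\in R}E_r$$

is closed in $p_1^{-1}(X^\circ)$. It has dimension $2$ and maps onto $X^\circ$. Let $D\subset Y$ be the closure of one of its components which dominates $X$. Then $D$ is a prime divisor with $d(\mathcal O(D))>0$.

**Step 3.** Fix $s\in U$ and put $T=T_s$. Write $D|_{Y_T}=D'+D''$, where $D''$ is a sum of fibres of $Y_T\to T$ and every component of $D'$ dominates $T$.

The support of $D'$ is the closure of its part over $X^\circ$. So it lies in the finite union of the curves $E_r$ with $\rho(r)=s$, and it is disjoint from $\Delta$. Hence the restriction of $\mathcal O(D)$ to $\Delta_3\cap Y_T$ is pulled back from $T$. By Step 1, $\varepsilon(\mathcal O(D))=0$. This contradicts Theorem 1.3.1. $\square$

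**Corollary 2.2.2.** *Let $g\ge3$, let $C$ be an End-generic curve of genus $g$, and let $x\in C$. Then $(C,x)$ lies on a complete curve in $M_{g,1}$ which does not lift to $M_{g,2}$.*

*Proof.* Take a Kodaira fibration $X\to B$ with $C$ as a fibre. Take a sufficiently ample $H$ and a general pencil in $|H|$ with $x$ as a base point. Let $T$ be a smooth member satisfying the conclusion of Theorem 2.2.1. Its image $\overline T\subset M_{g,1}$ is a complete curve through $(C,x)$.

By (2.1.1), $Y_T\setminus\Delta$ maps finitely onto the preimage of $\overline T$ in $M_{g,2}$. Since $Y_T\setminus\Delta$ contains no complete curve, neither does this preimage. $\square$

## 3. Kodaira fibrations with a morphism to the line. Complete curves which lift

### 3.1. The statement

The next theorem shows that End-generic Kodaira fibrations can still have arbitrarily many disjoint multisections.

**Theorem 3.1.1.** *Let $g\ge3$, $n\ge1$ and $(C,x_1,\dots,x_n)\in M_{g,n}$. There are a Kodaira fibration $X\to B$ with $C$ as a fibre and a morphism $v:X\to\mathbb P^1$, non-constant on every fibre, such that the values $v(x_i)$ are distinct.*

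*Consequently, $(C,x_1,\dots,x_n)$ lies on a complete curve in $M_{g,n}$ which has non-constant image in $M_g$ and lifts to $M_{g,m}$ for all $m\ge n$.*

### 3.2. Anti-invariant divisors of finite order

Let $\widetilde C\to C$ be a connected étale double cover with involution $\iota$. The curve $\widetilde C$ has genus $2g-1$, and the algebraic group

$$K=\ker(1+\iota)\subset J(\widetilde C)$$

has dimension $g-1$. For an effective divisor $A$ on $\widetilde C$, put $\alpha(A)=[A-\iota A]\in K$. Let $W\subset K$ be the image of $\operatorname{Sym}^{g-3}\widetilde C$ under $\alpha$.

If $A$ has degree $g-1$ and meets $\iota A$, then $A=z+\iota z+A'$ with $A'$ effective, and $\alpha(A)=\alpha(A')$. Thus

$$\deg A=g-1,\quad\alpha(A)\notin W\quad\Longrightarrow\quad A\cap\iota A=\emptyset.\tag{3.2.1}$$

**Lemma 3.2.1.** *Fix $N\ge1$. The curves $C$ having a connected étale double cover for which $W$ contains a non-zero $N$-torsion point lie in a closed subset of $M_g$ of codimension at least $2$.*

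*Proof.* Let $\alpha(A)$ be such a point. Removing pairs $z+\iota z$ from $A$, we may assume that $A\cap\iota A=\emptyset$ and $0<\deg A\le g-3$.

Take a function $u$ with divisor $N(A-\iota A)$, scaled so that $u\cdot\iota^*u=1$. Then $v=u+u^{-1}$ descends to a map $C\to\mathbb P^1$ of degree at most $N(g-3)$. Its critical values other than $\pm2,\infty$ are attained at zeros of $du/u$.

Let $a\le g-3$ be the number of points in the support of $A$. The form $du/u$ has $2a$ simple poles, and so it has $4g-4+2a$ zeros. The involution permutes these zeros without fixed points. Hence $v$ has at most $2g-2+a\le3g-5$ critical values besides $\pm2,\infty$.

There are only finitely many covers of $\mathbb P^1$ of bounded degree with given critical values. So our curves depend on at most $3g-5$ parameters. $\square$

For $a\in\widetilde C$, let $\gamma_a$ be the unique real harmonic function on $\widetilde C\setminus\{a,\iota a\}$ which is odd under $\iota$ and has the singularity $\log|z|$ at $a$. Green's reciprocity gives $\gamma_a(b)=\gamma_b(a)$. For $A=\sum a_k$ put $\gamma_A=\sum\gamma_{a_k}$. Choose points $\tilde x_i\in\widetilde C$ over the $x_i$.

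**Lemma 3.2.2.** *There is $A_0\in\operatorname{Sym}^{g-1}\widetilde C$, containing no point over any $x_i$, such that:*

*(i) $\alpha:\operatorname{Sym}^{g-1}\widetilde C\to K$ is étale at $A_0$;*

*(ii) $\tau=\alpha(A_0)$ is a non-zero torsion point outside $W$;*

*(iii) the numbers $|\gamma_{A_0}(\tilde x_i)|$ are distinct.*

*Proof.* The anti-invariant holomorphic differentials form a space of dimension $g-1$. No non-zero one vanishes at $g-1$ general points. So (i) holds on a dense open set. The condition $\alpha(A)\notin W\cup\{0\}$ also holds on a dense open set, since $\dim W\le g-3$.

For $i\ne j$ we have

$$\gamma_A(\tilde x_i)\pm\gamma_A(\tilde x_j)=\sum_k(\gamma_{\tilde x_i}\pm\gamma_{\tilde x_j})(a_k).$$

This is an unbounded real analytic function of $(a_1,\dots,a_{g-1})$ on a connected manifold. Hence (iii) holds on a dense open set in the analytic topology.

The intersection of these three sets has non-empty open image in $K$. Torsion points are dense in $K$, so this image contains one. $\square$

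### 3.3. Proof of Theorem 3.1.1

**Step 1.** Take $A_0$ and $\tau$ from Lemma 3.2.2, and let $N$ be the order of $\tau$. Consider the fine moduli space of curves of genus $2g-1$ with a fixed-point-free involution and a level $3N$ structure. Let $M$ be its connected component containing a point $m_0$ given by $(\widetilde C,\iota)$. It is smooth, and finite and surjective over $M_g$. The level structure extends $\tau$ to an anti-invariant section of order $N$ of the relative Jacobian.

The set $\Sigma=\{m\in M:\tau_m\in W_m\}$ is closed and does not contain $m_0$. By Lemma 3.2.1 it has codimension at least $2$.

Since $g\ge3$, the boundary of the Satake compactification of $M_g$ has codimension at least $2$ (see [HM]). The same is true for the normalization $M^*$ of this compactification in $M$. So $3g-4$ general hyperplane sections of $M^*$ through $m_0$ meet in a curve which avoids both the boundary and $\Sigma$. Let $B$ be the normalization of a component of this curve through $m_0$.

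We get a family $\tilde f:\widetilde X\to B$ with an involution $\iota$. The quotient $X=\widetilde X/\iota$ is a Kodaira fibration over $B$ with $C$ as a fibre.

**Step 2.** The equation $\alpha(A)=\tau_b$ defines a closed subset of the relative symmetric power $\operatorname{Sym}^{g-1}(\widetilde X/B)$. By Lemma 3.2.2(i), near $A_0$ it is a curve étale over $B$. Replace $B$ by the normalization of its component through $A_0$.

We now have a relative effective divisor $\mathcal A\subset\widetilde X$ of degree $g-1$ which extends $A_0$ and satisfies $\alpha(\mathcal A_b)=\tau_b$ for all $b$. Since $B$ avoids $\Sigma$, (3.2.1) gives

$$\mathcal A\cap\iota\mathcal A=\emptyset.\tag{3.3.1}$$

**Step 3.** The bundle $\mathcal O(N(\mathcal A-\iota\mathcal A))$ is trivial on all fibres, so it equals $\tilde f^*\Lambda$ with $\Lambda\in\operatorname{Pic}B$. Applying $\iota$ gives $\Lambda\cong\Lambda^{-1}$. Hence $2N(\mathcal A-\iota\mathcal A)$ is the divisor of a rational function $u$ on $\widetilde X$.

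By (3.3.1), $u$ is a morphism to $\mathbb P^1$, and it is non-constant on every fibre. The function $u\cdot\iota^*u$ is constant, and we scale $u$ to make it equal to $1$. Then $v=u+u^{-1}$ descends to a morphism $v:X\to\mathbb P^1$ which is non-constant on every fibre.

On $\widetilde C$ we have $\log|u|=2N\gamma_{A_0}$. An equality $v(x_i)=v(x_j)$ would give $u(\tilde x_i)=u(\tilde x_j)^{\pm1}$. For $i\ne j$ this is excluded by Lemma 3.2.2(iii). This proves the first assertion.

**Step 4.** The divisors $v^{-1}(c)$, $c\in\mathbb P^1$, are pairwise disjoint, and each is finite and flat over $B$. The fibre product over $B$ of the $n$ divisors $v^{-1}(v(x_i))$ is therefore finite and flat over $B$, and it lies in $F_n$. Any of its components through $(x_1,\dots,x_n)$ is a complete curve dominating $B$.

The image of this component in $M_{g,n}$ is the required curve. To lift it to $M_{g,m}$, take the fibre product with $m-n$ further fibres of $v$. $\square$

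## References

[Ar] S. Yu. Arakelov, *Families of algebraic curves with fixed degeneracies*, Izv. Akad. Nauk SSSR Ser. Mat. **35** (1971), 1269–1293.

[At] M. F. Atiyah, *Complex analytic connections in fibre bundles*, Trans. Amer. Math. Soc. **85** (1957), 181–207.

[BL] C. Birkenhake and H. Lange, *Complex abelian varieties*, 2nd ed., Springer, 2004.

[BR] I. Biswas and A. K. Raina, *Projective structures on a Riemann surface*, Internat. Math. Res. Notices (1996), no. 15.

[CG] X. Chen and F. Gounelas, *When is the diagonal contractible?*, Math. Z. **313** (2026), Paper No. 91.

[CGO] X. Chen, F. Gounelas and J. C. Ottem, *Complete subvarieties in configuration spaces*, arXiv:2612.46231.

[Ch] D. Choi, *Complete subvarieties of $M_{g,n}$ and a lifting problem*, arXiv:2304.08568.

[DG] B. Deroin and A. Guillot, *Foliated affine and projective structures*, Compositio Math. **159** (2023).

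[Di] S. Diaz, *A bound on the dimensions of complete subvarieties of $\mathcal M_g$*, Duke Math. J. **51** (1984), 405–408.

[GMST] S. Grushevsky, G. Mondello, R. Salvati Manni and J. Tsimerman, *Compact subvarieties of the moduli space of complex abelian varieties*, preprint, 2024.

[HM] J. Harris and I. Morrison, *Moduli of curves*, Springer, 1998.

[K] S. Keel, *Basepoint freeness for nef and big line bundles in positive characteristic*, Ann. of Math. **149** (1999), 253–286.

[KS] S. Keel and L. Sadun, *Oort's conjecture for $A_g\otimes\mathbb C$*, J. Amer. Math. Soc. **16** (2003), 887–900.

[Ko] S. Koizumi, *The ring of algebraic correspondences on a generic curve of genus $g$*, Nagoya Math. J. **60** (1976), 173–180.

[L] E. Looijenga, *On the tautological ring of $\mathcal M_g$*, Invent. Math. **121** (1995), 411–419.

[Z] C. Zaal, *A complete surface in $M_6$ in characteristic $>2$*, Compositio Math. **119** (1999), 209–212.
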